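\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Rat}{Rat}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Schwarz reflections and Herman rings]{Schwarz reflections, Herman rings, and the failure of almost sure hyperbolicity}
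\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the measure-theoretic form of the Fatou conjecture is false for Schwarz reflections. In each degree $d\geq4$, the simply connected quadrature domains whose reflection has a Herman ring occupy positive Lebesgue measure, and this holds for every prescribed odd period. Herman rings also have positive measure among anti-rational maps of each degree $d\geq2$, although a quadratic rational map never has one. No symmetry is imposed on the maps. The phenomenon is governed by parity: every map with a Diophantine ring of odd period is a Lebesgue density point of maps with Herman rings, whereas all other rings are confined to a null set. We also prove that adding a small pole at the critical point of a super-attracting cycle of odd period creates a Herman ring with probability tending to one.
\end{abstract}

\maketitle

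\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

Let $\phi$ be a rational map that is univalent on the unit disk. Reflection in the boundary of $\Omega=\phi(\D)$ then continues to an anti-meromorphic map $\sigma$ on the whole of $\Omega$. One calls $\Omega$ a \emph{quadrature domain} and $\sigma$ its \emph{Schwarz reflection}. By a theorem of Aharonov and Shapiro \cite{AS}, every simply connected quadrature domain is of this form.

Lee and Makarov \cite{LM} iterated $\sigma$ in order to bound the connectivity of quadrature domains. Their work grew into a dynamical theory in which Schwarz reflections appear as matings of anti-holomorphic rational maps (\emph{anti-rational maps}) with groups; see \cite{LLMM,LLM,La} and the survey \cite{LyM}. The parameter spaces studied in this theory resemble those of polynomials. For instance, Lee, Lyubich, Makarov, and Mukherjee \cite{LLMM} showed that the connectedness locus of the cubic Chebyshev family is a combinatorial copy of the parabolic Tricorn, in which hyperbolic parameters are conjecturally dense.

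This leads to a basic question: \emph{what is the dynamics of a typical Schwarz reflection?} If ``typical'' refers to Lebesgue measure, holomorphic dynamics suggests a definite answer. Almost every complex polynomial is expected to be hyperbolic. Non-hyperbolic rational maps do have positive measure \cite{Re,As}, but the maps constructed there have the whole sphere as Julia set, which the open tiling set of a Schwarz reflection rules out. One would therefore expect almost every Schwarz reflection to be hyperbolic, in the sense that each critical orbit escapes or converges to an attracting cycle. We will show that this is false.

Let $\cQ_d$ be the space of Schwarz reflections of non-singular simply connected quadrature domains with $\deg\phi=d$, and let $\cA_d$ be the space of anti-rational maps of degree $d$. Each is parametrized by an open subset of the space $\Rat_d$ of rational maps, and so has a natural Lebesgue measure class (see Section~\ref{background}). By the \emph{bifurcation locus} we mean the closure of the set of maps with a parabolic cycle.

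\begin{theorem}[Herman Rings Have Positive Measure]\label{main_thm}
Let $p\geq1$ be odd. Each of the following spaces contains a set of positive Lebesgue measure of maps with a Herman ring of period $p$:
\begin{enumerate}
\item $\cQ_d$, for $d\geq4$;
\item $\cA_d$, for $d\geq3$;
\item $\cA_2$, if $p=1$.
\end{enumerate}
These sets consist of non-hyperbolic maps, and lie in the bifurcation locus.
\end{theorem}

The bound $d\geq4$ is sharp (Remark~\ref{sharp_rem}). The last case should be compared with Shishikura's theorem that quadratic rational maps have no Herman rings \cite{Sh}.

To place Theorem~\ref{main_thm} in context, recall that Herman rings of rational maps are unstable \cite{Ma}. Keeping a ring with a given Brjuno rotation number is one \emph{complex} condition \cite{Ri,BFGH}, while the rotation number supplies only one real parameter. The classical way to make this condition real is to impose a symmetry. Thus Arnold \cite{Ar} and Herman \cite{He} obtained positive measure in families of circle diffeomorphisms, and rings are also prominent among the antipode preserving cubic maps studied in \cite{BBM,HR}. Composing a symmetric rational map with its symmetry gives examples of anti-rational maps with Herman rings, but only a null set of them. The point of the present paper is that for a ring of odd period, the return map itself takes over the role of the symmetry. The next theorem determines exactly which rings are visible to Lebesgue measure.

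\begin{theorem}[Parity Dichotomy]\label{parity_thm}
Let $\cX$ be $\cQ_d$ or $\cA_d$, where $d\geq2$.
\begin{enumerate}
\item If $f\in\cX$ has a Herman ring of odd period $p$ with Diophantine rotation number, then $f$ is a Lebesgue density point of the maps in $\cX$ with a Herman ring of period $p$.
\item The maps in $\cX$ that have a Herman ring of even period, or a Herman ring with non-Diophantine rotation number, form a set of measure zero.
\item Every map in $\cX$ with a Herman ring of odd period is a limit of maps with parabolic cycles.
\end{enumerate}
\end{theorem}

Our last result shows that such rings are easy to create. Suppose that $f$ has a super-attracting cycle in $\C$ containing exactly one critical point. This point comes from a critical point $b$ of the rational map that parametrizes $f$, and we choose coordinates so that $b\neq\infty$. For small $m\in\C\setminus\{0\}$, let $f_m$ be the map obtained by adding the term $m/(z-b)$ to that rational map.

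\begin{theorem}[Singular Perturbations of Centers]\label{pole_thm}
Let $f$ belong to $\cQ_d$ or $\cA_d$, and let the above cycle have odd period $p$. Then the set of $m$ for which $f_m$ has a Herman ring of period $p$ has density one at $0$. In particular, this applies to
$$
f_m(z)=\overline{z}^2+c+m/\overline{z}
$$
whenever $c$ is the center of an odd period hyperbolic component of the Tricorn.
\end{theorem}

We do not settle the topological density of hyperbolicity. Our examples are compatible with it, just as irrational rotations are compatible with the density of Arnold tongues. Nor do they occur in the family of \cite{LLMM}, which has no Herman rings.

Let us indicate the ideas of the proofs. On a ring of odd period, the return map is a glide reflection $\zeta\mapsto\overline{\zeta}+\theta$ of a cylinder. Arnold's theorem restores the rotation number of the second iterate of a perturbed map by a complex correction. The second iterate is conjugate to its own mirror image, and we deduce that the correction is real. Hence each Diophantine rotation number costs only one real parameter. It remains to show that the rotation number really moves in the space $\cX$. We prove this for every ring by a duality argument with quadratic differentials, in the spirit of Ma\~n\'e \cite{Ma} and Epstein \cite{Ep}.

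The paper is organized as follows. Section~\ref{background} introduces the parameter spaces and the normal form of a return map. Section~\ref{glide_sec} treats perturbations of glide reflections. In Section~\ref{transv_sec} we compute the first variation of the rotation number and prove transversality. These ingredients yield Theorem~\ref{parity_thm} in Section~\ref{parity_sec}. Theorems~\ref{pole_thm} and~\ref{main_thm} are proved in Section~\ref{create_sec}. Appendix~\ref{arnold_app} contains a proof of the version of Arnold's theorem that we use.

\section{Schwarz Reflections, Anti-rational Maps, and Their Herman Rings}\label{background}

\subsection{The Parameter Spaces}

We identify $\cA_d$ with $\Rat_d$ by writing an anti-rational map as $f(z)=R(\overline{z})$. Let $\iota(z)=1/\overline{z}$.

\begin{definition}[The Space $\cQ_d$]
The space $\cQ_d$ is the open set of maps $\phi\in\Rat_d$ that are univalent in a neighborhood of $\overline{\D}$. We regard $\phi$ as a parameter for the Schwarz reflection
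$$
\sigma=\phi\circ\iota\circ(\phi\vert_{\D})^{-1}:\Omega\to\widehat{\C},\qquad \Omega=\phi(\D).
$$
\end{definition}

The set $T=\widehat{\C}\setminus\Omega$ is the \emph{droplet}, and $T^\infty=\bigcup_{n\geq0}\sigma^{-n}(T)$ is the \emph{tiling set}. The latter is open, since $\sigma$ sends the points of $\Omega$ near $\partial\Omega$ into $T$. The open sets $\sigma^{-n}(\Int T)$ are pairwise disjoint, and their union is dense in $T^\infty$. The \emph{non-escaping set} $K=\widehat{\C}\setminus T^\infty$ is a completely invariant compact subset of $\Omega$. As in \cite{LLMM}, the \emph{Fatou components} of $\sigma$ are the components of $\Int K$. We call $\partial K$ the \emph{Julia set}.

From now on, $f$ denotes either a Schwarz reflection or an anti-rational map. In the second case we set $\Omega=\widehat{\C}$. In both cases, $f$ maps each Fatou component onto a Fatou component, and the boundary of a Fatou component lies in the Julia set. All our lower bounds on measure are obtained from compact subsets of the sets in question.

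\subsection{Return Maps of Herman Rings}

Let $S_h=\{\zeta\in\C:\vert\im\zeta\vert<h\}$.

\begin{definition}[Herman Ring]
A \emph{Herman ring} of $f$ is a periodic Fatou component $A$, conformally equivalent to some $S_h/\Z$, on which an even iterate of $f$ acts as an irrational rotation.
\end{definition}

Let $p$ be the period of $A$. The anti-conformal automorphisms of $S_h/\Z$ are the maps $\pm\overline{\zeta}+\theta$ with $\theta\in\R$, and those with the minus sign are involutions. Hence
\begin{equation}\label{return_map}
f^{\circ p}(\zeta)=\overline{\zeta}+\theta\quad\textrm{if $p$ is odd},\qquad f^{\circ p}(\zeta)=\zeta+\theta\quad\textrm{if $p$ is even}.
\end{equation}
The irrational number $\theta$ is the \emph{rotation number} of $A$, and the oriented curve $\R/\Z$ is its \emph{core}. For $\gamma>0$ and $\nu\geq1$, put
$$
D(\gamma,\nu)=\{\alpha\in\R:\vert q\alpha-k\vert\geq\gamma q^{-\nu}\ \textrm{for all integers}\ k\ \textrm{and}\ q\geq1\}.
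$$
A number is \emph{Diophantine} if it belongs to one of these closed sets. Almost every number is Diophantine, and $\theta$ is Diophantine if and only if $2\theta$ is.

\begin{lemma}[Recognizing A Ring]\label{recognize}
Let $p$ be odd, and let $B$ be an annulus on which $f^{\circ 2p}$ is conformally conjugate to an irrational rotation. Suppose that for $0<j<2p$, the set $f^{\circ j}(B)$ meets $B$ exactly when $j=p$. Then $B$ lies in a Herman ring of period $p$.
\end{lemma}
\begin{proof}
The annulus $B$ lies in a Fatou component $U$, and $f^{\circ p}(U)=U$. By the classification of holomorphic self-maps of hyperbolic surfaces \cite[Theorem~5.2]{Mi}, $U$ is a disk, a punctured disk, or an annulus of finite modulus, and $f^{\circ 2p}$ is an irrational rotation of $U$. In the first two cases, the anti-conformal automorphism $f^{\circ p}$ would fix the center of this rotation, and would thus be an involution. So $U$ is a Herman ring, and its period $p'$ divides $p$. The rotation $f^{\circ 2p'}$ preserves every invariant circle of $f^{\circ 2p}$ in $U$, so $f^{\circ 2p'}(B)$ meets $B$. Since $2p'\neq p$, this forces $p'=p$.
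\end{proof}

\section{Perturbations of A Glide Reflection}\label{glide_sec}

Let $\cP_h$ be the space of bounded holomorphic $1$-periodic functions on $S_h$, with the supremum norm $\Vert\cdot\Vert_h$. For a holomorphic map $u$, we write $u^*(z)=\overline{u(\overline{z})}$. Throughout this section $h,\gamma,\nu$ are fixed, $D=D(\gamma,\nu)$, and all constants depend only on these three numbers.

\subsection{Two Facts about Holomorphic Perturbations}

The following result goes back to Arnold \cite{Ar}; see \cite{Ri} for a much sharper version. It is essential for us that $w$ need not be real on $\R$, so we include the standard proof in Appendix~\ref{arnold_app}.

\begin{theorem}[Arnold's Normal Form]\label{arnold}
There exist $\epsilon_0,C_0>0$ with the following property. For $\alpha\in D$ and $w\in\cP_h$ with $\Vert w\Vert_h\leq\epsilon_0$, there are $\lambda\in\C$ and $H\in\id+\cP_{h/2}$ such that $\vert\lambda\vert+\Vert H-\id\Vert_{h/2}\leq C_0\Vert w\Vert_h$, and
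$$
(\id+\alpha+\lambda+w)\circ H=H(\cdot+\alpha).
$$
\end{theorem}

We will apply it with $h/2$ in place of $h$. Accordingly, for $\alpha\in\R$ and small $\kappa>0$, we say that $G\in\id+\cP_{h/2}$ is \emph{$(\alpha,\kappa)$-linearizable} if $G\circ H=H(\cdot+\alpha)$ for some $H\in\id+\cP_{h/4}$ with $\Vert H-\id\Vert_{h/4}\leq\kappa$. By Cauchy's estimates, such an $H$ is univalent on $S_{h/8}$, the image of this strip contains $S_{h/16}$, and $(H^{-1})'=1+O(\kappa)$ on $S_{h/16}$.

\begin{lemma}[Comparison of Rotation Numbers]\label{compare}
Let $\kappa$ be small enough. If $G$ is $(\alpha,\kappa)$-linearizable and $\widetilde{G}$ is $(\widetilde{\alpha},\kappa)$-linearizable, then for every $a\in\C$,
$$
\vert\widetilde{\alpha}-\alpha-a\vert\leq C\kappa\vert a\vert+2\Vert\widetilde{G}-G-a\Vert_{h/2}.
$$
\end{lemma}
\begin{proof}
Let $H,\widetilde{H}$ be the two conjugacies. Put $z_n=\widetilde{H}(n\widetilde{\alpha})$ and $\zeta_n=H^{-1}(z_n)$. Both $\widetilde{G}(z_n)=z_{n+1}$ and $G(z_n)=H(\zeta_n+\alpha)$ lie in the convex set $S_{h/16}$. Therefore
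$$
\zeta_{n+1}-\zeta_n-\alpha=H^{-1}(\widetilde{G}(z_n))-H^{-1}(G(z_n))=(\widetilde{G}-G)(z_n)\,(1+O(\kappa)).
$$
Now average over $n$, and use $\zeta_n/n\to\widetilde{\alpha}$.
\end{proof}

\subsection{Reality of The Correction Term}

For $u\in\cP_h$ and $t\in\R$, consider the perturbed glide reflection
$$
F_{t,u}(\zeta)=\overline{\zeta}+t+u(\overline{\zeta}).
$$
To study its second iterate, we let $t$ be complex with $\vert\im t\vert\leq h/4$, and define
$$
A_t=\id+t+u,\qquad B_t=\id+t+u^*,\qquad G_{t,u}=A_t\circ B_t=\id+2t+w_{t,u},
$$
where $w_{t,u}=u^*+u\circ B_t$. For real $t$, we have $G_{t,u}=F_{t,u}^{\circ 2}$. If $u$ and $\widetilde{u}$ have norm at most $\epsilon$, and $\epsilon$ is small, then Cauchy's estimates give
\begin{equation}\label{w_bounds}
\Vert w_{t,u}\Vert_{h/2}\leq2\epsilon,\qquad \Vert w_{t,u}-w_{\widetilde{t},\widetilde{u}}\Vert_{h/2}\leq C\epsilon\vert t-\widetilde{t}\vert+3\Vert u-\widetilde{u}\Vert_h.
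\end{equation}

The next lemma is the source of all our results.

\begin{lemma}[The Correction Is Real]\label{real_lemma}
There exist $\epsilon_1,C_1>0$ with the following property. Let $2\theta\in D$, and $\Vert u\Vert_h\leq\epsilon\leq\epsilon_1$. Then there is a \emph{real} number $t=t(\theta,u)$, depending continuously on $u$, such that $\vert t-\theta\vert\leq C_1\epsilon$ and $F_{t,u}^{\circ 2}$ is $(2\theta,C_1\epsilon)$-linearizable.
\end{lemma}
\begin{proof}
For $w\in\cP_{h/2}$ of norm at most $2\epsilon$, Theorem~\ref{arnold} provides $\lambda(w)=O(\epsilon)$ such that $\id+2\theta+\lambda(w)+w$ is $(2\theta,O(\epsilon))$-linearizable. Lemma~\ref{compare}, applied with $a=\lambda(\widetilde{w})-\lambda(w)$, shows that
$$
\vert\lambda(\widetilde{w})-\lambda(w)\vert\leq3\Vert\widetilde{w}-w\Vert_{h/2}.
$$
In view of~(\ref{w_bounds}), the map $t\mapsto\theta+\frac12\lambda(w_{t,u})$ is a contraction of a closed disk of radius $O(\epsilon)$ around $\theta$, uniformly in $u$. Its fixed point $t\in\C$ depends continuously on $u$, and satisfies
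$$
A_t\circ B_t\circ H=H(\cdot+2\theta),\qquad \Vert H-\id\Vert_{h/4}=O(\epsilon),
$$
for some $H$. We must show that $t$ is real.

Since $A_t^*=B_{\overline{t}}$ and $B_t^*=A_{\overline{t}}$, the mirror image of the above relation is
$$
B_{\overline{t}}\circ A_{\overline{t}}\circ H^*=H^*(\cdot+2\theta).
$$
Put $\widetilde{H}=A_{\overline{t}}\circ H^*(\cdot-\theta)$. Applying $A_{\overline{t}}$ to both sides, we obtain
$$
G_{\overline{t},u}\circ\widetilde{H}=\widetilde{H}(\cdot+2\theta),\qquad \Vert\widetilde{H}-\id\Vert_{h/4}=O(\epsilon).
$$
So $G_{t,u}$ and $G_{\overline{t},u}$ are both $(2\theta,O(\epsilon))$-linearizable. Lemma~\ref{compare} with $a=2(\overline{t}-t)$, together with~(\ref{w_bounds}), gives $\vert a\vert\leq C\epsilon\vert a\vert$. If $\epsilon_1$ is small, then $a=0$.
\end{proof}

To pass from individual rotation numbers to Lebesgue measure, we use a Lipschitz bound on the rotation number, as Herman did for circle maps \cite{He}.

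\begin{proposition}[One Real Parameter Suffices]\label{one_param}
After decreasing $\epsilon_1$, the following holds for some $C_2>0$. Let $I\subset\R$ be a compact interval, and let $u_t\in\cP_h$, $t\in I$, satisfy
$$
\Vert u_t\Vert_h\leq\epsilon\leq\epsilon_1,\qquad \Vert u_t-u_{\widetilde{t}}\Vert_h\leq\delta\vert t-\widetilde{t}\vert.
$$
Let $E$ be the set of $t\in I$ such that $F_{t,u_t}^{\circ 2}$ is $(2\theta,C_1\epsilon)$-linearizable for some $\theta$ with $2\theta\in D$. Let $\Theta$ be the set of $\theta$ such that $2\theta\in D$ and $[\theta-C_1\epsilon,\theta+C_1\epsilon]\subset I$. Then every $\theta\in\Theta$ is realized by some $t\in E$, the set $E$ is compact, and
$$
\vert E\vert\geq\frac{\vert\Theta\vert}{1+C_2(\epsilon+\delta)}.
$$
\end{proposition}
\begin{proof}
For $\theta\in\Theta$, the intermediate value theorem gives a solution $t\in I$ of the equation $t=t(\theta,u_t)$. This proves the first claim. Compactness follows from Montel's theorem, since $D$ is closed.

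Let $t,\widetilde{t}\in E$ realize $\theta,\widetilde{\theta}$. By Lemma~\ref{compare} with $a=2(\widetilde{t}-t)$, and by~(\ref{w_bounds}),
$$
\vert\widetilde{\theta}-\theta\vert\leq\big(1+C_2(\epsilon+\delta)\big)\vert\widetilde{t}-t\vert.
$$
Thus $t\mapsto\theta$ is a well-defined Lipschitz function on $E$ whose image contains $\Theta$.
\end{proof}

\begin{remark}\label{use_rem}
1) If $u_t$ depends continuously on further parameters, then the set $E$ is closed in all parameters jointly, for the same reason. So we may apply Fubini's theorem to it.

2) For $t\in E$, the map $F_{t,u_t}^{\circ 2}$ acts as an irrational rotation on the annulus $B=H(S_{h/8})/\Z$. This annulus contains $S_{h/16}/\Z$, and hence meets $F_{t,u_t}(B)$. In our applications, $F_{t,u_t}$ represents $f^{\circ p}$, and the images of $B$ under $f^{\circ j}$, $0<j<2p$, $j\neq p$, are disjoint from $B$. Lemma~\ref{recognize} then gives a Herman ring of period $p$ with Diophantine rotation number.
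\end{remark}

\section{Varying The Rotation Number}\label{transv_sec}

In this section, $f\in\cX$ has a Herman ring $A\cong S_{3h}/\Z$ of period $p$ and rotation number $\theta$. No arithmetic condition is imposed. Let $s\mapsto f_s$, $s\in\R^N$, be a real-analytic chart of $\cX$ with $f_0=f$. We use the maximum norm on $\R^N$.

\subsection{The First Variation}

For small $s$, the map $f_s^{\circ p}$ lifts to a map $F_s$ on $S_{2h}$. By~(\ref{return_map}), it equals $\overline{\zeta}+\theta+u_s(\overline{\zeta})$ if $p$ is odd, and $\zeta+\theta+u_s(\zeta)$ if $p$ is even. Here $u_s\in\cP_{2h}$ depends smoothly on $s$, and $u_0=0$. Let $\dot{u}(s)$ be the linear part of $u_s$. We define a real-linear map $\tau$ by
$$
\tau(s)=\re\int_0^1\dot{u}(s)\,dx\in\R\quad(p\ \textrm{odd}),\qquad \tau(s)=\int_0^1\dot{u}(s)\,dx\in\C\quad(p\ \textrm{even}).
$$

\begin{lemma}[Averaging]\label{averaging}
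Let $\delta>0$. After a holomorphic change of coordinate of the form $\id+O(\vert s\vert)$, depending smoothly on $s$ and commuting with $\zeta\mapsto\zeta+1$, we have on $S_h$
\begin{align*}
F_s(\zeta)&=\overline{\zeta}+\theta+\tau(s)+r_s(\overline{\zeta})\quad\textrm{if $p$ is odd},\\
F_s(\zeta)&=\zeta+\theta+\tau(s)+r_s(\zeta)\quad\textrm{if $p$ is even},
\end{align*}
where $r_0=0$, and $s\mapsto r_s\in\cP_h$ is $\delta$-Lipschitz near $0$.
\end{lemma}
\begin{proof}
Let $p$ be odd. We conjugate by $\id+v_s$, where $v_s$ is a trigonometric polynomial depending real-linearly on $s$. This subtracts $v_s(\cdot+\theta)-v_s^*$ from $\dot{u}(s)$.

We claim that every trigonometric polynomial with purely imaginary mean has the form $v(\cdot+\theta)-v^*$. Imaginary constants come from imaginary constants $v$. For $v=y(\cdot+\theta)+y^*$, we have
$$
v(\cdot+\theta)-v^*=y(\cdot+2\theta)-y,
$$
and since $\theta$ is irrational, this gives all trigonometric polynomials of mean zero.

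Hence we can remove the imaginary part of the mean of $\dot{u}(s)$, and any finite number of its non-constant Fourier modes. The remaining modes are as small as we wish on $S_h$. So we can arrange that the derivative of $s\mapsto r_s$ at $0$ has norm less than $\delta$. For even $p$, one argues in the same way with the operator $v\mapsto v(\cdot+\theta)-v$.
\end{proof}

\subsection{Transversality}

For a holomorphic or anti-holomorphic map $g$, we write $g^*v=(Dg)^{-1}(v\circ g)$ for the pullback of a vector field. The pullback of Beltrami differentials is the real-linear operation satisfying $\dbar(g^*v)=g^*(\dbar v)$. In particular, $\vert g^*\mu\vert=\vert\mu\vert\circ g$.

Let $V(R)$ be the space of meromorphic vector fields on $\widehat{\C}$ whose only poles are at the critical points of a rational map $R$, with order at most the multiplicity. The map $\dot{R}\mapsto\dot{R}/R'$ identifies $T_R\Rat_d$ with $V(R)$. We will use the following observation. Let $v$ be a smooth vector field that is holomorphic near the critical values of $R$, and let $w$ be a smooth vector field on $\widehat{\C}$ with $\dbar w=R^*(\dbar v)$. Then
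\begin{equation}\label{tangent}
R^*v-w\in V(R).
\end{equation}
The space $V(f)$ of an anti-rational map is defined in the same way, and~(\ref{tangent}) holds for it as well.

\begin{proposition}[Transversality]\label{transversality}
The map $\tau$ is onto $\R$ if $p$ is odd, and onto $\C$ if $p$ is even.
\end{proposition}
\begin{proof}
Suppose not. Then $\re(b\tau)\equiv0$ for some $b\in\C\setminus\{0\}$, where $b=1$ if $p$ is odd.
\smallskip

\noindent\textbf{Step 1: An invariant functional.} The map $f$ transports the coordinate of $A$ to the rings $A_j=f^{\circ j}(A)$, $j\in\Z/p\Z$. We obtain conformal coordinates in which $f:A_j\to A_{j+1}$ has the form $\overline{\zeta}+\theta_j$, with $\theta_j\in\R$. Let $\Gamma$ be the union of the cores. Set $b_0=b$ and $b_{j+1}=\overline{b_j}$; this is consistent for both parities of $p$. For a vector field $v$ that is continuous along $\Gamma$, and equals $v_j\,\partial/\partial\zeta$ in $A_j$, define
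$$
\Lambda(v)=\re\sum_{j=0}^{p-1}b_j\int_0^1v_j(x)\,dx.
$$
Since $(f^*v)_j(x)=\overline{v_{j+1}(x+\theta_j)}$, we have $\Lambda(f^*v)=\Lambda(v)$.

Near $\Gamma$, where $f$ has no critical point, write $f_s=f\circ(\id+\xi)+O(\vert s\vert^2)$, with $\xi$ linear in $s$. By the chain rule, $\re(b\tau(s))=\Lambda(\xi)$. So $\Lambda(\xi)=0$ for all such $\xi$. If $f$ is anti-rational, then $\xi$ ranges over $V(f)$. If $f=\phi\circ\iota\circ(\phi\vert_\D)^{-1}$, then
$$
\xi=\phi_*(\iota^*\eta-\eta),\qquad \eta\in V(\phi),
$$
where $\phi_*$ is the push-forward by $\phi\vert_\D$.
\smallskip

\noindent\textbf{Step 2: An invariant quadratic differential.} Recall that $\dbar$ can be inverted on bounded Beltrami differentials on $\widehat{\C}$, uniquely up to holomorphic vector fields. The value of a normalized solution $\dbar^{-1}\mu$ at $z$ is the integral of $\mu$ against a rational quadratic differential, with simple poles at $z$ and at three normalization points. We will construct a functional
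$$
\cL(\mu)=\re\int_\Omega\psi\,\mu\qquad\textrm{with}\qquad \cL(f^*\mu)=\cL(\mu),
$$
where $\psi$ is an integrable quadratic differential, not identically zero, and meromorphic on $\Omega\setminus\Gamma$. Here $\mu$ is any bounded Beltrami differential on $\widehat{\C}$, and $f^*\mu$ is extended by zero outside $\Omega$.
\smallskip

\noindent\emph{Case 1: $f\in\cA_d$.} Since $V(f)$ contains the holomorphic vector fields, the functional $\cL(\mu)=\Lambda(\dbar^{-1}\mu)$ is well-defined. It has the required form by Fubini's theorem, and it is non-zero because $\Lambda$ is. For $v$ and $w$ as in~(\ref{tangent}), we have $\Lambda(w)=\Lambda(f^*v)=\Lambda(v)$. This proves the invariance of $\cL$ for smooth $\mu$ vanishing near the critical values. The general case follows by dominated convergence.
\smallskip

\noindent\emph{Case 2: $f\in\cQ_d$.} Put $M(w)=\Lambda(\phi_*(\iota^*w-w))$. This functional vanishes on $V(\phi)$, so $\cM(\mu)=M(\dbar^{-1}\mu)$ is well-defined. It is represented by an integrable quadratic differential that is meromorphic outside $(\phi\vert_\D)^{-1}(\Gamma)$ and its mirror image. Clearly $\cM(\iota^*\mu)=-\cM(\mu)$. Moreover,
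$$
M(\phi^*v)=\Lambda(f^*v-v)=0.
$$
As in Case~1, relation~(\ref{tangent}) now gives $\cM(\phi^*\mu)=0$ for every bounded $\mu$.

Define $\cL(\mu)=\cM(\mathbf{1}_\D\,\phi^*\mu)$. Since $\phi\circ\iota=f\circ\phi$ on $\D$, we get
$$
0=\cM(\phi^*\mu)=\cM(\mathbf{1}_\D\,\phi^*\mu)-\cM(\mathbf{1}_\D\,\iota^*\phi^*\mu)=\cL(\mu)-\cL(f^*\mu).
$$
Finally, $\cL(\dbar v)=-\Lambda(v)$ for smooth $v$ compactly supported in $\Omega$, so $\cL\neq0$.
\smallskip

\noindent\textbf{Step 3: The differential vanishes.} Let $W_0$ be $\Int T$ for a Schwarz reflection. For an anti-rational map, let it be $f^{-1}(\bigcup A_j)\setminus\bigcup A_j$, which is non-empty because $f$ is injective on $\bigcup A_j$. In either case the open sets $W_n=f^{-n}(W_0)$ are pairwise disjoint, and they accumulate at every point of the Julia set. If $\mu$ is supported in $W_n$, then
$$
\vert\cL(\mu)\vert=\big\vert\cL\big((f^{\circ k})^*\mu\big)\big\vert\leq\Vert\mu\Vert_\infty\int_{W_{n+k}}\vert\psi\vert\longrightarrow0\qquad\textrm{as}\ k\to\infty.
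$$
Hence $\psi=0$ on every $W_n\cap\Omega$.

Each component of $\Omega\setminus\Gamma$ contains one half of some ring $A_j$, and with it a boundary component of $A_j$. It therefore meets the Julia set, and so it meets some $W_n$. By the identity theorem, $\psi\equiv0$. This contradicts Step~2.
\end{proof}

\section{The Parity Dichotomy}\label{parity_sec}

\subsection{Persistence of Rings of Odd Period}

We need an elementary fact.

\begin{lemma}\label{dioph_density}
Every $\alpha\in D(\gamma,\nu)$ is a density point of $D(\gamma/2,\nu+2)$.
\end{lemma}
\begin{proof}
The complement of the latter set is the union of the intervals of length $\gamma q^{-\nu-3}$ centered at the points $k/q$. If such an interval meets $(\alpha-\rho,\alpha+\rho)$, then $\gamma q^{-\nu-1}\leq\vert\alpha-k/q\vert\leq\rho+\frac{\gamma}{2}q^{-\nu-3}$. Hence $q\geq Q:=(\gamma/2\rho)^{1/(\nu+1)}$, and $\vert\alpha-k/q\vert\leq2\rho$. The total length of these intervals is at most
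$$
\sum_{q\geq Q}(4\rho q+1)\,\gamma q^{-\nu-3}=O(\rho Q^{-\nu-1}+Q^{-\nu-2})=o(\rho).
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{parity_thm}(1)]
By Lemma~\ref{dioph_density}, we can fix a set $D=D(\gamma,\nu)$ having $2\theta$ as a density point. This fixes the constants of Section~\ref{glide_sec}. By Proposition~\ref{transversality}, we can choose the chart so that $\tau(s)=s_1$.

Let $\delta>0$, and apply Lemma~\ref{averaging}. If $\rho$ is small, then on the cube $\vert s\vert\leq\rho$ we have $F_s=F_{\theta+s_1,r_s}$, where $r_s$ is $\delta$-Lipschitz in $s$, and $\Vert r_s\Vert_h\leq\delta\rho$. On each segment parallel to the $s_1$-axis, we apply Proposition~\ref{one_param} with $t=\theta+s_1$, $I=[\theta-\rho,\theta+\rho]$, and $\epsilon=\delta\rho$. Here $\vert\Theta\vert\geq2\rho\,(1-C_1\delta-o(1))$ as $\rho\to0$.

By Remark~\ref{use_rem} and Fubini's theorem, the maps with a Herman ring of period $p$ occupy at least the fraction
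$$
\frac{1-C_1\delta-o(1)}{1+C_2\delta(1+\rho)}
$$
of the cube. Let $\rho\to0$, and then $\delta\to0$.
\end{proof}

\subsection{All Other Rings Have Measure Zero}

\begin{proof}[Proof of Theorem~\ref{parity_thm}(2)]
For each map $f$ under consideration, choose one ring of even period or of non-Diophantine rotation number, together with a coordinate $S_{3h}/\Z$ on it. There is an integer $n$ such that every loop uniformly $1/n$-close to the parametrized core lies in $S_{h/2}/\Z$, and is homotopic to the core there. The space of loops in $\widehat{\C}$ is separable. So we can divide our maps into countably many sets $E$, each lying in one chart, on which $p$ and $n$ are constant and any two cores are $1/n$-close. It suffices to show that each $E$ is null.

Fix $f\in E$ and $\delta>0$, and use the coordinates of Lemma~\ref{averaging}. If $f_s\in E$ is close to $f$, then its core lifts to an $F_s$-invariant curve in $S_h$. The average displacement of $F_s$ along an orbit on this curve is a real number $\theta(s)$, which represents the rotation number of $f_s$. Comparing with the formulas of Lemma~\ref{averaging} (for odd $p$, with their real parts), we get $\vert\theta(s)-\theta-\tau(s)\vert\leq\delta\vert s\vert$. As $\delta$ is arbitrary,
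\begin{equation}\label{rot_derivative}
\theta(s)=\theta+\tau(s)+o(\vert s\vert)\qquad\textrm{for}\ f_s\in E.
\end{equation}

\noindent\textbf{Case 1: $p$ is even.} By~(\ref{rot_derivative}), $\im\tau(s)=o(\vert s\vert)$ on $E$. The functional $\im\tau$ is non-zero by Proposition~\ref{transversality}. So $E$ has outer density zero at each of its points, and hence is null.
\smallskip

\noindent\textbf{Case 2: $p$ is odd.} By~(\ref{rot_derivative}) and Proposition~\ref{transversality}, the rotation number $E\to(0,1)$ has a non-zero differential along $E$ at each point. In particular, $E$ is a countable union of sets $E'$ on which the rotation number is Lipschitz. Extend it from $E'$ to a Lipschitz function $g$ on $\R^N$. Almost every point of $E'$ is a point of outer density one at which $g$ is differentiable, and there $Dg=\tau\neq0$.

On the other hand, $g(E')$ lies in the null Borel set of non-Diophantine numbers. By the coarea formula, $Dg=0$ almost everywhere on the pre-image of this set. Therefore $E'$ is null.
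\end{proof}

\subsection{Approximation by Parabolic Maps}

\begin{proof}[Proof of Theorem~\ref{parity_thm}(3)]
By Proposition~\ref{transversality} and Lemma~\ref{averaging}, there is a line through $f$, with parameter $t$, along which
$$
F_t(\zeta)=\overline{\zeta}+\theta+t+r_t(\overline{\zeta}),\qquad \Vert r_t\Vert_h\leq\vert t\vert/4,
$$
for small $t$. Consecutive convergents of $\theta$ have coprime denominators, so there are convergents $k/q$ with $q$ odd and arbitrarily large. Put $\beta=k/q-\theta$; then $0<\vert\beta\vert<q^{-2}$. For $t$ between $0$ and $2\beta$, and for $\zeta\in S_{h/2}$, we have
$$
F_t^{\circ q}(\zeta)-k=\overline{\zeta}+\omega_t(\overline{\zeta}),\qquad \vert\omega_t-q(t-\beta)\vert\leq q\vert t\vert/4.
$$
In particular, $\vert\omega_t\vert\leq2/q$, and $\re\omega_t$ has opposite signs at $t=0$ and $t=2\beta$.

The fixed points of $F_t^{\circ q}-k$ are the solutions of $\omega_t(\overline{\zeta})=2i\im\zeta$. By the Poincar\'e--Miranda theorem in the variables $t$ and $\im\zeta\in[-h/4,h/4]$, there is a solution with $\re\zeta=0$. All solutions satisfy $\vert\im\zeta\vert\leq1/q$ and $t\neq0$, and they form a compact set modulo $\Z$.

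Choose a solution with $\vert t\vert$ minimal. It cannot be continued to smaller $\vert t\vert$. By the implicit function theorem, $\vert\partial F_t^{\circ q}/\partial\overline{\zeta}\vert=1$ at this point. So $f_t^{\circ 2pq}$ has a fixed point of multiplier $1$. As $q\to\infty$, these parameters converge to $f$.
\end{proof}

\section{Creating Herman Rings}\label{create_sec}

All our examples are perturbations of the anti-M\"obius map $w\mapsto e^{2\pi it}/\overline{w}$. In the coordinate $w=e^{2\pi i\zeta}$, this map is the glide reflection $\zeta\mapsto\overline{\zeta}+t$.

\subsection{Singular Perturbations}

\begin{proof}[Proof of Theorem~\ref{pole_thm}]
Write $m=\rho^2e^{2\pi it}$. Let $c_0$ be the critical point in the cycle, and $c_1=f(c_0)$. We will rescale by the factor $\rho$ near $c_0$. Below, $w$ ranges over a compact subset of $\C\setminus\{0\}$.

If $f(z)=R(\overline{z})$, then $c_0=\overline{b}$, and we put $z=c_0+\rho w$. Since $R'(b)=0$,
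$$
f_m(z)=c_1+\rho e^{2\pi it}/\overline{w}+O(\rho^2).
$$
If $f$ is a Schwarz reflection, then $\vert b\vert>1$. So $\phi_m=\phi+m/(z-b)$ belongs to $\cQ_{d+1}$ for small $m$. We put $z=\phi_m(\iota(b)+\rho w)$. As $\iota(\iota(b)+\rho w)=b-\rho b^2\overline{w}/(1+\rho b\overline{w})$ and $\phi'(b)=0$,
$$
f_m(z)=c_1-\rho e^{2\pi it}/(b^2\overline{w})+O(\rho^2).
$$

The map $f_m^{\circ(p-1)}$ is holomorphic near $c_1$, and depends real-analytically on $m$. For $m=0$, it sends $c_1$ to $c_0$ with non-zero derivative. Hence in both cases, $f_m^{\circ p}$ is given in the coordinate $w$ by
$$
w\mapsto Le^{2\pi it}/\overline{w}+O(\rho)
$$
for a constant $L\neq0$, and this expression is real-analytic in $(\rho,t,w)$ up to $\rho=0$. Put $w=\vert L\vert^{1/2}e^{2\pi i\zeta}$, and absorb the argument of $L$ into $t$. On the strip $S_2$, the return map becomes $F_{t,u_{\rho,t}}$, where $u_{\rho,t}$ and its derivative in $t$ are $O(\rho)$.

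Given $\eta>0$, choose $\gamma$ so that the set of $\theta\in[0,1]$ with $2\theta\in D(\gamma,2)$ has measure more than $1-\eta$. We apply Proposition~\ref{one_param} with $h=1$ and $I=[0,1]$. For all small $\rho$, it gives a set of $t$ of measure more than $1-2\eta$ for which $f_m$ has a Herman ring. The intermediate images of the annulus lie near the other points of the cycle, so the period is $p$ by Remark~\ref{use_rem}. Integration over $\rho$ completes the proof.
\end{proof}

\subsection{Rings in Every Degree}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
A map with a Herman ring is not hyperbolic. By parts (1) and (3) of Theorem~\ref{parity_thm}, it is enough to find in each of the listed spaces one map with a Diophantine Herman ring of period $p$.

Fix $h=1$, a number $\theta$ with $2\theta\in D(\gamma,\nu)$, and $I=[\theta-C_1\epsilon_1,\theta+C_1\epsilon_1]$. We call a real-analytic family $(f_t)_{t\in I}$ \emph{admissible} if there is a conformally embedded annulus $S_2/\Z$ with the following properties:
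\begin{itemize}
\item on $S_{3/2}$, the iterate $f_t^{\circ p}$ has the form $F_{t,u_t}$ with $\Vert u_t\Vert_{3/2}<\epsilon_1$;
\item the images of $\overline{S_1}/\Z$ under $f_t^{\circ j}$, $0\leq j<p$, are pairwise disjoint.
\end{itemize}
By Proposition~\ref{one_param} and Remark~\ref{use_rem}, an admissible family contains a map of the desired kind. Admissibility survives perturbations that are uniformly small near the closed annulus $\overline{S_{3/2}}/\Z$ and its first $p-1$ images.
\smallskip

\noindent\textbf{Case 1: $\cA_2$.} The family
$$
f_t(z)=e^{2\pi it}\left(1/\overline{z}+a\overline{z}\right)
$$
has the form $F_{t,u}$ in the coordinate $z=e^{2\pi i\zeta}$, with $u(\zeta)=\frac{1}{2\pi i}\log(1+ae^{-4\pi i\zeta})$. It is admissible for $p=1$ and small $a\neq0$.
\smallskip

\noindent\textbf{Case 2: $\cA_3$.} Choose $c\in\R$ such that $0$ has period $p$ under $x^2+c$, and hence under $\overline{z}^2+c$. The proof of Theorem~\ref{pole_thm} shows that for a small fixed $\vert m\vert$, the maps $\overline{z}^2+c+m/\overline{z}$ form an admissible family.
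\smallskip

\noindent\textbf{Case 3: $\cQ_4$.} The maps of Case~2 have a super-attracting fixed point at $\infty$. We move it to $0$ by a M\"obius conjugacy, and write the resulting family as $R_t(\overline{z})$. Then $R_t(z)=O(z^2)$ near $0$, uniformly in $t$. For small $r>0$, put
$$
\phi_t(z)=r/z+R_t(rz).
$$
This rational map has degree $4$. On $\{\vert z\vert\leq2\}$ we have $r/\phi_t(z)=z+O(r)$, so $\phi_t\in\cQ_4$ for small $r$. In terms of $w=r/z$, its Schwarz reflection $\sigma_t$ is given by
$$
\sigma_t\big(w+R_t(r^2/w)\big)=R_t(\overline{w})+r^2/\overline{w},\qquad \vert w\vert>r.
$$
As $r\to0$, the map $\sigma_t$ converges to $R_t(\overline{w})$ uniformly in $t$ and on compact subsets of $\widehat{\C}\setminus\{0\}$. Hence the family $(\sigma_t)$ is admissible for small $r$.
\smallskip

\noindent\textbf{Case 4: Higher degrees.} In Cases~2 and~3, admissibility involves the values of the defining rational maps only on a compact set with non-empty complement. In Case~3, this set can be taken to contain a neighborhood of $\overline{\D}$. Choose a finite point outside this set that is not a pole of any map of the family, and add a simple pole with a small residue there. This raises the degree by one, and preserves admissibility, as well as univalence near $\overline{\D}$ in Case~3. Repeating the step gives all remaining degrees.
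\end{proof}

\begin{remark}\label{sharp_rem}
Maps in $\cQ_d$ have no Herman rings for $d\leq3$. For $d\leq2$, the non-escaping set has at most one point. For $d=3$, the surgery of Lee and Makarov \cite[\S 4]{LM} gives a homeomorphism of the sphere that takes the tiling set onto the basin of an attracting fixed point of a quadratic anti-rational map. The immediate basin contains a critical point, so it is completely invariant. Hence the tiling set is connected, whereas the core of a Herman ring would separate it.
\end{remark}

\appendix

\section{Proof of Arnold's Normal Form}\label{arnold_app}

\begin{proof}[Proof of Theorem~\ref{arnold}]
We use Newton's method. Put $G=\id+\alpha+w$, and
$$
\delta_n=2^{-n-4}h,\qquad r_0=3h/4,\qquad r_{n+1}=r_n-2\delta_n,
$$
so that $r_n$ decreases to $h/2$. Starting with $H_0=\id$ and $\lambda_0=0$, we construct $H_n\in\id+\cP_{r_n}$ and $\lambda_n\in\C$ satisfying
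\begin{equation}\label{newton_hyp}
\Vert H_n-\id\Vert_{r_n}\leq h/16,\qquad \Vert H_n'-1\Vert_{r_n}\leq1/4.
\end{equation}
Let $e_n=G\circ H_n+\lambda_n-H_n(\cdot+\alpha)$, and $\eta_n=\Vert e_n\Vert_{r_n}$. Thus $e_0=w$.

The function $P=1/H_n'(\cdot+\alpha)$ satisfies $\vert P-1\vert\leq1/3$. So there is a constant $\ell$, with $\vert\ell\vert\leq2\eta_n$, such that $P(e_n+\ell)$ has mean zero. Fourier series and the Diophantine condition give a periodic solution of
$$
y(\cdot+\alpha)-y=P(e_n+\ell),\qquad \Vert y\Vert_{r_n-\delta_n}\leq C\delta_n^{-\nu-1}\eta_n.
$$
Set $H_{n+1}=H_n+H_n'y$ and $\lambda_{n+1}=\lambda_n+\ell$. By Cauchy's estimates,
\begin{equation}\label{newton_step}
\Vert H_{n+1}-H_n\Vert_{r_{n+1}}+\Vert H_{n+1}'-H_n'\Vert_{r_{n+1}}\leq C\,2^{(\nu+2)n}\eta_n.
\end{equation}
Since $e_n'=G'(H_n)H_n'-H_n'(\cdot+\alpha)$, we have
$$
e_{n+1}=e_n'y+\big(G(H_n+H_n'y)-G(H_n)-G'(H_n)H_n'y\big).
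$$
The derivative $G''$ is uniformly bounded on $S_{7h/8}$. So as long as~(\ref{newton_hyp}) holds for $n$ and $n+1$, we get $\eta_{n+1}\leq CB^n\eta_n^2$, where $B=2^{2\nu+2}$.

If $\epsilon_0$ is small, it follows by induction that $\eta_n\leq(2B)^{-n}\Vert w\Vert_h$, that the right side of~(\ref{newton_step}) is at most $C2^{-n}\Vert w\Vert_h$, and that~(\ref{newton_hyp}) holds for all $n$. The limits $H=\lim H_n$ and $\lambda=\lim\lambda_n$ have the required properties.
\end{proof}

\end{document}
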